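\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,tikz,hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{On Opaque Turedos and the Exact Power of Oritatami Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns oritatami systems, a model of RNA folding in which a periodic chain of beads folds in the plane while it is being produced, and turedos, which are Turing machines with a self-avoiding head.
An oritatami system learns about its surroundings only by trying out positions for its newest beads, so it cannot look through a wall.
We show that this is its only limitation.
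Call a turedo \emph{opaque} if it reads only positions that its head can reach by a short path of empty positions.
Every oritatami system is an opaque turedo, and we prove that every opaque turedo, of any radius, is simulated by an oritatami system up to a constant rescaling of space and time.
The simulation follows the head cell by cell and preserves determinism and halting.
Such a simulation was known only for radius 1, and the result answers a question of Nalin and Theyssier.
It implies that repulsive or weighted bonds, forbidden contacts and inertial dynamics add no power to the model.
Finally, opacity cannot be dropped: some turedo is simulated by no oritatami system.
\end{abstract}

\section{Introduction}

Molecular self-assembly is studied through discrete models in which a structure grows by local rules and nothing is erased.
In the abstract Tile Assembly Model \cite{Win98}, growth takes place along the whole boundary.
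In oritatami systems \cite{GMSS16}, which abstract the co-transcriptional folding of RNA \cite{GRA14}, it takes place at the end of a single chain.
To say what such a model can do, beyond the fact that it computes, one compares systems by simulation up to rescaling \cite{DLPSSW12}.
Oritatami systems are known to run Turing machines \cite{GMSS18}, to fold any finite shape after scaling \cite{DHO18}, and to draw space-time diagrams of cellular automata \cite{PSSU20}.
The closest predecessor of our work is due to Pchelina, Schabanel, Seki and Theyssier \cite{PSST22}, who introduced turedos and proved that oritatami systems of delay 3 simulate all turedos of radius 1.
These results bound the power of the model from below.
The present work determines it exactly.

\textbf{Oritatami and turedos.}
An oritatami system of delay $\delta$ considers all the ways of placing its next $\delta$ beads, selects one that makes the most bonds, and fixes only the first of these beads.
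A turedo is much easier to program.
Its head has a finite state, reads the letters within some radius, writes a letter, and moves to an unvisited neighbour.

\textbf{Opacity and simulation.}
Nalin and Theyssier \cite{NT22} studied turedos of arbitrary radius, and closed their paper on the gap between the two models.
They pointed out that a turedo reads across obstacles, whereas an oritatami system only probes along paths of empty positions, and asked what becomes of turedos under the same restriction.
We call the restricted turedos \emph{opaque}.
All turedos of radius 1 are opaque, but opacity allows more.
For instance, the square-lattice turedo of \cite[Theorem 3]{NT22}, which cannot be simulated at radius 1, only needs to read across an empty column.

Such a reading is hard to simulate.
The chain cannot go and fetch a distant letter, since it may have to use the space in between later.
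The letter must be sensed by beads that are not yet fixed, so we need a delay longer than the cells of the simulation.
Each step then optimizes over all shapes of a chain that can wander through many cells, and the case enumerations used at small delay \cite{GMSS18} are no longer available.

\textbf{Our contributions.}
After the definitions (Section~\ref{sec:def}) we give the limitations of oritatami systems (Section~\ref{sec:lim}), then our folding tools (Section~\ref{sec:fold}) and the simulation (Section~\ref{sec:sim}).
The results are:
\begin{enumerate}
\item every oritatami system is an opaque turedo, as was essentially observed in \cite{NT22} (Theorem~\ref{thm:easy}), and some turedo of radius 3 is simulated by no oritatami system (Theorem~\ref{thm:wall});
\item our main result: every opaque turedo, whatever its radius, is simulated by an oritatami system (Theorem~\ref{thm:main}), so the two models have the same behaviours up to rescaling;
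\item variants of oritatami with arbitrary contact energies or with memory are all simulated by the standard model (Corollary~\ref{cor:var}).
\end{enumerate}

The main new device is a sensor that casts $\delta$ loose beads like a fishing line, records in a single move whether the far end has caught a target, and then draws the line into a spiral.
Several ingredients have precedents.
Hard-coding a shape with distinct bead types, and using a long delay to steer the chain from a distance, appear in \cite{DHO18}.
Concealing beads to prevent unwanted bonds appears in \cite{GMSS18}.
Unlike \cite{PSST22}, we let the delay and the bead types depend on the simulated turedo.
Section~\ref{sec:disc} returns to this point.

\section{Definitions}\label{sec:def}

We identify the triangular lattice $\T$ with $\Z[\omega]$, where $\omega=\exp(\mathrm{i}\pi/3)$, and write $(x,y)$ for $x+y\omega$.
Distances are graph distances, which are at least as large as Euclidean ones.
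Paths are self-avoiding, and the length of a path is its number of steps.
A path is \emph{free} if all its vertices after the first are empty.
Two points on a lattice line are joined by only one shortest path.

\begin{definition}[Oritatami system]
An \emph{oritatami system} consists of a finite set of bead types, a symmetric \emph{attraction} relation on them, a periodic sequence of types called the \emph{transcript}, and a \emph{delay} $\delta\ge1$.
A \emph{conformation} is a finite path whose vertices, the \emph{beads}, carry types.
Two beads form a \emph{bond} if they are adjacent, not consecutive, and attract each other.

Starting from a \emph{seed} conformation, the system appends the beads of the transcript one at a time.
An \emph{elongation} is a free path from the last bead that carries the next $\delta$ beads, which are called \emph{nascent}.
Its \emph{score} is the number of bonds involving a nascent bead.
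The next bead is placed at the first position of any elongation of maximal score.
The system halts if there is no elongation.
\end{definition}

This is the oblivious dynamics of \cite{GMSS18}, with no bound on the number of bonds per bead.

\begin{definition}[Opaque turedo]
A \emph{turedo} of radius $r$ has a finite alphabet $A$ containing a blank $\bot$ and a finite state set $Q$.
A global state consists of a configuration $c\in A^{\T}$, an empty head position and a state.
The state and the pattern within distance $r$ of the head determine a set of allowed transitions.
A transition writes a non-blank letter under the head, changes the state, and moves the head to an empty neighbour.
The turedo halts if the set is empty, and is \emph{deterministic} if the set never has two elements.
A \emph{seed} is a global state whose non-blank positions, followed by the head, form a finite path.

A position is \emph{visible} if it is joined to the head by a path of length at most $r$ whose other vertices are empty.
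The turedo is \emph{opaque} if its transitions depend only on the state and on the pattern of visible positions.
\end{definition}

At scale $n$, the \emph{cell} of $z\in\T$ is the Voronoi cell of $nz$ in $n\T$, with ties broken in a translation-invariant way.

\begin{definition}[Simulation]
An oritatami system $O$ \emph{simulates} a turedo $T$ at scale $n$ with time factor $k$ if there are two decoding maps as follows.
The first sends the content of a cell to a letter, and the empty content to $\bot$.
The second sends the content of the cell holding the last bead to a state, and this cell gives the head position.
For each seed of $T$ there must be a seed of $O$, contained in the corresponding cells, such that:
\begin{itemize}
\item the maximal runs of $O$, decoded at times $0,k,2k,\dots$, are exactly the maximal runs of $T$;
\item the beads placed between times $kt$ and $k(t+1)$ lie in the cells of the head of $T$ at times $t$ and $t+1$, or in the first of them if $T$ halts at time $t$.
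\end{itemize}
The simulation is \emph{deterministic} if $O$ has a single maximal run from each of these seeds.
\end{definition}

The second condition is the constraint on head movements of the rigorous simulations of \cite{NT22}, the strictest of their three notions.

\section{Limitation Results}\label{sec:lim}

\subsection{No Path, no News}

\begin{theorem}\label{thm:easy}
Every oritatami system of delay $\delta$ is, bead for bead, an opaque turedo of radius $\delta+1$.
\end{theorem}
\begin{proof}
Put the head on the last bead.
Keep the type of this bead, which is the next letter to write, and the phase of the transcript in the state.
An elongation is a free path of length $\delta$, and its score depends only on its vertices and their neighbours.
All of these are visible at radius $\delta+1$.
\end{proof}

\subsection{Reading through a Wall}

Rescaling does not remove this limitation, because the simulator has to draw the walls too.

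\begin{theorem}\label{thm:wall}
There is a deterministic turedo of radius $3$ that no oritatami system simulates.
\end{theorem}
\begin{proof}
Let $m$ be a multiple of $20$ and $m/3\le a\le 2m/3$.
The seed is the polygonal path $(m+3,0)$, $(m+3,m+3)$, $(-1,m+3)$, $(-1,0)$, with a special letter at $(a,m+3)$ and the head at $(0,0)$.
Using it as a frame, a turedo of radius 3 can follow the polygonal path
\begin{gather*}
(0,0),\ (m,0),\ (m,m),\ (a,m),\ (a,1),\ (a-1,1),\\
(a-1,m+1),\ (m+1,m+1),\ (m+1,-1),\ (a,-1).
\end{gather*}
It draws a wall, touches it from above with a hairpin, comes back below it, and halts where it sees the hairpin through the wall.

Suppose that $O$ simulates this turedo.
Break the ties of $O$ by a fixed rule, and fix a large $m$.
Call \emph{local data} at a given time the phase of the transcript, the position of the last bead in its cell, and the content of the cells within distance $\delta+5$ of that cell.
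The number of possible local data does not depend on $m$.

The beads placed while the head goes from $(m/5,0)$ to $(4m/5,0)$ are determined by the local data at $(m/5,0)$, since nothing else is within reach.
They form an unbroken chain through this row of cells.
Once the head has reached $(3m/4,-1)$, no elongation can touch a bead above this chain.
So the rest of the run is determined by the chain and the local data at $(3m/4,-1)$.
For large $m$, two values of $a$ give the same two local data.
Then $O$ halts in the same cell for both, a contradiction.
\end{proof}

\section{Folding Results}\label{sec:fold}

Every position in the period of our transcript has a bead type of its own.
The \emph{copies} of a bead are the beads of the same type in other periods.

\subsection{Bands: Hiding the Glue}

Within one period it is easy to hard-code a shape.
The danger comes from earlier periods: with a long delay, nascent beads can reach old copies of their partners.
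We therefore build all shapes from bands whose attracting beads are buried.

A \emph{guide} is a lattice polygonal line $\gamma_0$ with long sides and turns of $\pm60^\circ$.
Let $\gamma_j$ be its parallel $j$ rows to the left, or to the right if $j<0$.
Consecutive parallels bound a strip of unit triangles.
We use coordinates $(x,y)$ in which the guide leaves the origin in direction $(1,0)$, and coordinates $(x,y)'$ in which it ends at the origin in that direction.

To \emph{coat} a line on one side is to visit its vertices in order, inserting before each vertex except the first all its neighbours on that side but the foremost.
This inserts one bead on a straight stretch, two before a convex corner, and none before a concave corner.

The \emph{band} along the guide starts with its \emph{base} $(0,0),(0,1)$, where we assume that $(-1,1)$ is already occupied.
It makes five passes (Figure~\ref{fig:band}):
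\begin{enumerate}
\item it zigzags through the strip between $\gamma_0$ and $\gamma_1$, taking the vertices in the order in which the triangles introduce them, up to $(0,0)',(0,1)'$;
\item it returns along $\gamma_2$ from $(-1,2)'$ to $(5,2)$;
\item it coats on the left the line $\gamma_3$ from $(5,3)$ to $(-1,3)'$, continued by $(0,2)'$, $(1,1)'$, $(1,0)'$;
\item it returns along $\gamma_{-1}$ from $(1,-1)'$ to $(5,-1)$;
\item it coats on the right the line $\gamma_{-2}$ from $(6,-2)$ to $(2,-2)'$, continued by $(2,-1)'$, and ends at its \emph{tip} $(3,-1)'$.
\end{enumerate}
Mirror images of bands are also bands.
The inserted beads and the tip are \emph{surface} beads, and the others are \emph{structural}.
Two structural beads attract each other exactly when they are adjacent in the band.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(.46cm,0cm)},y={(.23cm,.398cm)}]
\draw[gray,line width=4pt] (-1,-3)--(-1,4);
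\draw[thick,red] (0,-3)--(0,0);
\draw (0,0) \foreach \i in {0,...,12}{--(\i,0)--(\i,1)} --(11,2)--(5,2)
 \foreach \i in {5,...,10}{--(\i,3)--(\i,4)}
 --(11,4)--(11,3)--(12,3)--(12,2)--(13,2)--(14,1)--(13,1)--(14,0)--(13,0)
 --(13,-1)--(5,-1)--(6,-2) \foreach \i in {7,...,13}{--(\i,-3)--(\i,-2)}
 --(14,-3)--(15,-3)--(14,-2)--(15,-2)--(14,-1)--(15,-1);
\foreach \i in {0,...,13}{\fill (\i,0) circle (2pt); \fill (\i,1) circle (2pt);}
\foreach \i in {5,...,12}{\fill (\i,2) circle (2pt);}
\foreach \i in {5,...,11}{\fill (\i,3) circle (2pt); \draw[fill=white] (\i,4) circle (2pt);}
\foreach \i in {5,...,14}{\fill (\i,-1) circle (2pt);}
\foreach \i in {6,...,14}{\fill (\i,-2) circle (2pt);}
\foreach \i in {7,...,15}{\draw[fill=white] (\i,-3) circle (2pt);}
\draw[->,dashed] (15,-1)--(15,1); \draw[->,dashed] (15,-1)--(17,-1);
\draw[->,dashed] (15,-1)--(17,-3);
\foreach \i/\j in {12/3,13/2,14/1,14/0,15/-2,15/-1}{\draw[fill=white] (\i,\j) circle (2pt);}
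\end{tikzpicture}
\caption{\label{fig:band}A straight band. Structural beads are black and surface beads are white. The base lies against an older wall (grey). Three directions are free at the tip.}
\end{figure}

Three facts follow from the description.
A structural bead at distance more than $10$ from the base has all six neighbours in the band.
On a straight stretch, each surface bead comes right after a structural bead that has two bonds with the previous pass.
At the tip, the direction of the guide and the two directions at $60^\circ$ from it are free.

\begin{lemma}\label{lem:band}
Let $\delta\ge3$, and suppose that a band has been placed correctly up to some bead, base included.
Consider an elongation that realizes every attraction between structural beads of this band whose later bead is nascent.
Then its first bead is in the correct position.
\end{lemma}
\begin{proof}
Every structural bead $p'$ after the base forms a triangle with two earlier structural beads $p,u$ whose other common neighbour is occupied before $p'$.
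In pass 1, $pu$ is the last edge across the strip.
The first beads of passes 2, 3 and 5 sit on the last-laid edges of $\gamma_1$, $\gamma_2$ and $\gamma_{-1}$.
In all other cases, $p$ is the previous structural bead and $u$ is the apex of the edge $pp'$ on the inner side.

Let $p'$ be the first nascent structural bead.
Its beads $p,u$ are placed, and the elongation keeps $p'$ adjacent to both, by a bond or by the chain.
So $p'$ is in the correct position.

It remains to treat the surface beads between $p$ and $p'$.
If there is one, it is a common neighbour of $p$ and $p'$, and the other common neighbour is $u$.
If there are two, then $p$ has only one empty neighbour besides the position of $p'$, which fixes the first.
The second is the common neighbour of the first and $p'$ other than $p$.
Finally, the tip is the only empty neighbour of the bead before it.
\end{proof}

\subsection{Wells: Only One Way Down}

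A \emph{route} is a path $x_0x_1\dots x_L$ that starts with a long straight side and then spirals inwards, with turns of $60^\circ$ all to the same side.
Its \emph{well} is a spiral wall that lines the inner side of the route, from some point of the first side to a little beyond $x_L$.
The wall has one more turn on the outside, so that the route runs into a dead-end corridor (Figure~\ref{fig:well}).
By using many turns, a long route fits into a well of small diameter.
A band builds a well by leaving its course, running around the contour of a stalk and of the spiral, and coming back.
The wall is then made of surface beads.

Let $i_1$ be the index of the first corner.
Fix $i_0$ with $3<i_0<i_1$ such that $x_{i_0}$ and $x_{i_0+1}$ touch a straight stretch of the wall before the outer turn begins.
When $x_i$ touches a straight stretch, its \emph{anchor} $w_i$ is the foremost of its two neighbours in the wall.

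Suppose that the route turns left, the other case being symmetric.
At a corner $v$ where its direction changes from $e$ to $e\omega$, the \emph{cut} is the segment of points $v+se\omega^{-1}$, $s\ge0$, that crosses the corridor.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(.1cm,0cm)},y={(.05cm,.0866cm)}]
\draw[gray,line width=3pt] (10,0)--(22,0)--(22,21)--(2,41)--(-17,41)--(-17,23)--(0,6)--(16,6)--(16,21)--(2,35)--(-11,35)--(-11,23)--(0,12)--(10,12)--(10,21);
\draw[gray,line width=3pt] (-17,30)--(-30,30);
\draw[red,thick] (-25,5)--(17,5)--(17,21)--(2,36)--(-12,36)--(-12,23)--(0,11)--(7,11);
\draw[densely dotted,thick] (17,5)--(22,0) (17,21)--(22,21) (2,36)--(2,41) (-12,36)--(-17,41) (-12,23)--(-17,23) (0,11)--(0,6);
\fill (-25,5) circle (1.5pt) node[left]{\small $x_0$};
\fill (3,5) circle (1.5pt) node[below]{\small $x_{i_0}$};
\fill (7,11) circle (1.5pt);
\end{tikzpicture}
\caption{\label{fig:well}A route (red), its well with the stalk (grey), and the cuts (dotted).}
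\end{figure}

\begin{lemma}\label{lem:well}
Suppose that the well is complete.
\begin{enumerate}
\item[(a)] No free path other than $x_0\dots x_i$ starts at $x_0$, has length at most $i$, and ends next to $w_i$.
\item[(b)] For $i\ge i_1$, a free path from outside the well to $x_i$ takes at least $i-i_1$ steps after first meeting the first cut.
\end{enumerate}
\end{lemma}
\begin{proof}
Each cut, together with the wall, encloses the rest of the corridor.
A free path to $x_i$ therefore meets the cuts before $x_i$ in order.
Let $v$ and $v+\ell e\omega$ be consecutive corners.
The difference between the points at offsets $s$ and $s'$ on their cuts is
\[\ell e\omega+s'e-se\omega^{-1}=(\ell+s)e\omega+(s'-s)e,\]
which has length $\ell+\max(s,s')$.
Likewise, the point at offset $s$ on the first cut is at distance $i_1+s$ from $x_0$.
The point at offset $s$ on the last cut before $x_i$ is at distance $\ell'+s$ from $x_i$, where $\ell'$ is the distance from that corner to $x_i$.

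Summing gives (b), and shows that a free path from $x_0$ to $x_i$ has length at least $i$.
Equality forces all offsets to vanish and all pieces to be straight, so it holds only for the route.
For $i\le i_1$ the same conclusion is immediate.
The only empty neighbours of $w_i$ are $x_i$ and the next point along the wall, which needs $i+1$ steps.
This proves (a).
\end{proof}

\subsection{Sensing at a Distance: the Fishing Line Trick}

Fix $r\ge1$ and $0<\eps\le1/100$.
Let $n$ be a large even integer, and put
\[\delta_0=(r+2)n,\qquad L=3\delta_0/2 .\]
The delay $\delta$ will be chosen in $[\delta_0,\delta_0+\eps n]$.
All shapes below are fixed drawings magnified by $n$, with sides shifted by $O(1)$ where an exact contact is needed.
They do not depend on $\delta$.
The word \emph{far} means at a distance at least proportional to $n$.

\textbf{Stages.}
A \emph{stage} is a band followed by a \emph{string} of $L$ beads, numbered from $1$.
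The string follows a route from the tip of the band into a well built earlier.
Its last two beads are the base of the next band, which leaves the wall, turns back, and runs out along the middle of the corridor.

A \emph{plain} stage has one route.
A \emph{fork} has two routes $\alpha$ and $\beta$ with different first steps, which are mirror images in a symmetry axis of $\T$ through the tip.
The band that follows $\beta$ is the mirror image of the band that follows $\alpha$.
A fork is either a \emph{sensor} or a \emph{coin}.
A \emph{target} is a pair of consecutive surface beads, and each sensor has a set of target types as its \emph{input}.

The transcript runs periodically through a list of stages.
A conformation is \emph{planned} if it follows the stages, with some choice of routes, and stops anywhere.
The first band of a planned conformation has no well around its base.
We give its unburied structural beads a type that attracts nothing.

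\textbf{The attraction rule.}
Besides the structural attractions there are only two kinds.
First, each route has a set of \emph{pins}, and for each pin $i$, bead $i$ of the string attracts the anchor $w_i$ of that route.
The pins are
\[
\begin{array}{ll}
i_0,\ i_0+1,\ \delta+1,\ \delta+2,\ \delta+3,\ L-1,\ L&\text{for the route $\beta$ of a sensor},\\[2pt]
\delta-2,\ \delta-1,\ \delta,\ \delta+1,\ \delta+2,\ \delta+3,\ L-1,\ L&\text{for every other route}.
\end{array}
\]
From now on, only anchors of pins are called anchors.
Second, bead $\delta$ of the string of a sensor, its \emph{probe}, attracts both beads of each target in its input.

At the first bead of a sensor, $\alpha$ offers three bonds, and $\beta$ offers two plus two more if the probe can reach a target.
Just afterwards, the pins $\delta+1,\delta+2,\delta+3$ become nascent and pull the probe back.
To state this precisely, consider a conformation that ends at the tip of a sensor.
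Let $d\le\infty$ be the least length of a free path that follows $\beta$ up to index $i_0$ and ends next to a bead of an input target.

\textbf{Hypotheses.}
We shall work with a family of planned conformations, called \emph{admissible}, that satisfy the following for all $\delta\in[\delta_0,\delta_0+\eps n]$.
\begin{enumerate}
\item[(H1)] The current band can be completed, and each route of the current stage followed, without collision. A well is entered only by its own string and by the band that follows this string.
\item[(H2)] Each well lies within $\eps n$ of the tip where its route starts. Distinct wells are far apart, and the two wells of a fork are separated by more than twice their diameter. Two copies of a tip are at distance at least $n/3$.
\item[(H3)] Anchors and targets lie on straight stretches, more than $\delta/2$ from the base along their band. A band continues for more than $\delta$ beads after completing its wells. Targets are far from each other and from all routes, and each has in front of it an empty half-hexagon of radius proportional to $n$.
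\item[(H4)] Up to translation, the number of possible arrangements of beads and targets within distance $2\delta_0$ of the tip of a sensor is bounded independently of $n$.
\end{enumerate}

\begin{lemma}\label{lem:fold}
For $n$ large enough there is $\delta\in[\delta_0,\delta_0+\eps n]$ with the following property.
From an admissible conformation, the next bead can only take its planned position, unless it is the first bead of the string of a fork.
In that case a coin can take either route, and a sensor takes $\beta$ if $d\le\delta$ and $\alpha$ otherwise.
\end{lemma}

\begin{proof}
Put $\rho=\lceil5\sqrt{\delta_0}\rceil$.
By (H4), the possible values of $d$ below $2\delta_0$ form a set of bounded size, and this set does not depend on $\delta$.
The number of corners of routes is also bounded.
Since $\rho=O(\sqrt n)$, we can choose $\delta$ so that no value of $d$ lies in $(\delta-5\rho,\delta]$ and no corner has an index within $5$ of $\delta$.

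Bands and strings have more than $\delta$ beads, so the nascent beads meet at most one band and one string.
Let $F$ be the number of attracting pairs of non-consecutive structural beads of this band whose later bead is nascent.
A planned elongation realizes all of them.
No elongation has any other structural bond.
Indeed, a structural bead of an old copy of the band is either surrounded or within $O(1)$ of the end of an old route.
In the second case, by (H1), (H2) and Lemma~\ref{lem:well}(b), reaching it takes at least $L-\eps n-O(1)>\delta$ steps.

\medskip\noindent\emph{Case 1: the next bead belongs to a band.}
The nascent string beads have indices below $\delta$, so the probe is not among them.
If there are any, the wells of the string are complete by (H3).
Each nascent pin makes at most one bond, since its possible partners are far apart.
In a plain stage or a coin, a planned elongation satisfies all nascent pins.

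In a sensor, no elongation satisfies both one of the pins $i_0,i_0+1$ and one of the pins $\delta-2,\delta-1$.
It would have to go from the mouth of a $\beta$-well to the first cut of an $\alpha$-well, which takes more than $i_1-i_0+1$ steps by (H2).
It would then need at least $\delta-2-i_1$ further steps by Lemma~\ref{lem:well}(b), but only $\delta-1-i_0$ are available in all.
Moreover, if $\delta-2$ is nascent then so are $i_0$ and $i_0+1$.
So the planned elongation along $\beta$ satisfies as many pins as any other elongation.
For every kind of stage, then, the maximal number $M$ of pin bonds is attained by a planned elongation, whose score is $F+M$.

The only other possible bonds join a nascent anchor or target bead $s$ to an already placed pin or probe.
By (H2) and (H3), these partners are far from each other and from the planned position of $s$.
Thus $s$ makes at most one such bond, and if it does, the structural bead $p$ just before $s$ is also far from its planned position.
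The two partners of $p$ in the previous pass are already placed, because between them and $s$ the chain goes to the base end of the band and back, which takes more than $\delta$ beads by (H3).
So $p$ is nascent and loses these two bonds.
Distinct beads $s$ have distinct predecessors $p$, so each such bond causes a net loss.

Hence the maximal score is $F+M$, and every elongation attaining it realizes all $F$ structural bonds.
Lemma~\ref{lem:band} concludes this case.

\medskip
In the remaining cases the next bead is bead $j$ of a string.
No anchor or target is nascent, since the first pass of the next band has more than $\delta$ beads.
We use the following fact.
\begin{quote}
$(*)$ Bead $i$ of the string bonds with an anchor only if the string follows, up to index $i$, a route of the current stage that has $i$ as a pin.
\end{quote}
For the anchors of the current stage, this is Lemma~\ref{lem:well}(a).
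Their copies lie in wells at distance at least $n/3-\eps n>i_1$ from the tip.
This excludes the pins $i_0,i_0+1$ directly, and the others by Lemma~\ref{lem:well}(b).
Note also that the probe makes at most two bonds with targets.

\medskip\noindent\emph{Case 2: $j\ge2$, or the stage is plain.}
The route is determined.
By $(*)$, an elongation whose first bead leaves the route scores at most $F+2$ if $j\le\delta$, and at most $F$ otherwise.
The planned elongation scores $F$ plus the number of nascent pins of the route.
\begin{itemize}
\item If $j\le3$, the pins $\delta-2,\delta-1,\delta$ are nascent or, on the route $\beta$ of a sensor, the pins $i_0,i_0+1,\delta+1$.
\item If $4\le j\le\delta$, the pins $\delta+1,\delta+2,\delta+3$ are nascent.
\item If $j>\delta$, the pin $L$ is nascent, because $L<2\delta$.
\end{itemize}
In each case the planned elongation scores strictly more.

\medskip\noindent\emph{Case 3: $j=1$ in a fork.}
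The nascent beads are $1,\dots,\delta$, and $F=0$.
In a coin, both routes score $3$ and any other first step scores $0$.

Consider a sensor.
The route $\alpha$ scores $3$.
No elongation with the same first step does better: by $(*)$ it cannot use $i_0$ or $i_0+1$, and if it satisfies one of $\delta-2,\delta-1,\delta$ then the probe is far from all targets.
An elongation whose first step is on neither route scores at most $2$.
An elongation that starts like $\beta$ can use only the pins $i_0,i_0+1$ and the targets.
If $d>\delta$, it cannot combine a pin with a target, so it scores at most $2$ and the sensor takes $\alpha$.

Otherwise $d\le\delta-5\rho$, and we construct an elongation of score $4$.
Take a path realizing $d$.
At the cost of at most two steps it can be made to follow $\beta$ up to index $i_0+1$.
If it visits that point later, take the shortcut.
If not, it leaves $\beta$ through one of the two neighbours of $x_{i_0}$ away from the wall, and these are within two steps of $x_{i_0+1}$.

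Let $v$ be the empty position adjacent to both beads of the target reached, and $H$ the empty half-hexagon of radius $\rho$ centred at $v$.
Stop the path where it first meets $H$.
Continue along the rim of $H$ to the surface carrying the target, and then along this surface to $v$.
The total length is at most $d+2+4\rho\le\delta$.
On the half of the last stretch nearest to $v$, every other edge can be replaced by a hairpin inside $H$ that adds any number of beads up to $\rho-2$.
This gives room for more than $\delta$ extra beads, so the length can be made exactly $\delta$.
The resulting elongation scores $4$, and the sensor takes $\beta$.
\end{proof}

\section{Simulation Results}\label{sec:sim}

\subsection{Gates, Switches and Traps}

We assemble stages into three kinds of gadgets, each contained in a ball of radius $\eps n$.
Outside their wells and meanders, the gadgets are fixed drawings scaled by $\eps n$, so one can walk around them in $O(\eps n)$ steps, with an absolute constant.
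Wells are small compared with the rest of the drawing.
A band that builds wells then spends more than $2\delta_0$ beads in a small meander before reaching its tip.
Beyond the tip of a fork, the region between the two routes is open.
From the point of index $i_0$ on $\beta$, a free path can therefore reach either side of the chain in $O(\eps n)$ steps.

\textbf{Gates.}
A gate consists of a fork and a plain stage (Figure~\ref{fig:gate}).
Its axis is a lattice line, which we draw vertically.
The first band arrives from below and ends at a point $h$ of the axis.
The routes $\alpha$ and $\beta$ leave $h$ at $60^\circ$ to the left and to the right, and lead to wells $A$ and $B$.
The wall of $A$ is on the left of $\alpha$.
The same band builds a third well $C$, whose route $\kappa$ is the translate of $\alpha$ starting at a point $h'$ of the axis above $h$.
The stalk of $C$ passes to the left of $A$.

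The second band $G$ comes out of $A$ on the right of $\alpha$, joins the axis and follows it up to its tip $h'$.
Its mirror image, which comes out of $B$, also ends at $h'$.
In both cases the second string follows $\kappa$.
The next band comes out of $C$ and leaves the gate upwards along the axis, in the same way for both outcomes.
The \emph{output} of the gate is a target on the surface of $G$ that faces the first string.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.68]
\foreach \s/\dx/\nm in {-1/0/\alpha,1/7.5/\beta}{
\begin{scope}[shift={(\dx,0)}]
\fill[black!12] (0,-1.3)--(-2.9,-.2)--(-2.9,3)--(-1.9,3.7)--(0,2.6)--(0,1.3)--(1.9*\s,1.3)--(1.9*\s,1.1)--(0,0)--cycle;
\draw[very thick] (0,-2)--(0,0) (0,-1.3)--(-2.9,-.2)--(-2.9,3)--(-1.9,3.7)
 (0,-.7)--(-1.9,.1)--(-1.9,1.1) (0,-.7)--(1.9,.1)--(1.9,1.1);
\draw[red,thick] (0,0)--(1.9*\s,1.1) (0,2.6)--(-1.9,3.7);
\draw[blue,very thick] (1.9*\s,1.3)--(0,1.3)--(0,2.6);
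\draw[very thick,->] (-1.9,3.9)--(0,3.9)--(0,4.6);
\node at (.7*\s,1.1) {$\star$};
\draw[fill=white] (-1.9,1.1) circle (.45) node{$A$};
\draw[fill=white] (1.9,1.1) circle (.45) node{$B$};
\draw[fill=white] (-1.9,3.7) circle (.45) node{$C$};
\node at (1.1*\s,.3) {\small$\nm$};
\node at (-.7,3.3) {\small$\kappa$};
\node[right] at (0,2) {\small$G$};
\node[right] at (0,2.7) {\small$h'$};
\node at (-.3*\s,.1) {\small$h$};
\end{scope}}
\end{tikzpicture}
\caption{\label{fig:gate}The two outcomes of a gate. Discs are wells, strings are red, and the star is the output target. The shaded region is walled in.}
\end{figure}

The \emph{depth} of the output is the least length of a free path from the boundary of the ball to a neighbour of the target.

\begin{lemma}\label{lem:gate}
After outcome $\beta$, the output of a gate is walled in.
After outcome $\alpha$, it is \emph{open}: it can be reached from the right side of the chain.
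It can be placed, in accordance with (H3), so that its depth is then $O(\eps n)$, or so that it is $\delta_0-n/4+O(\eps n)$.
\end{lemma}
\begin{proof}
When the second string touches the wall of $C$, it closes a cycle of beads.
This cycle encloses the left side of $G$ and leaves its right side connected to the right of the gate.
The surface facing the first string is the right side of $G$ after $\alpha$, and the left side after $\beta$.

Along this surface the depth changes by at most one per step.
It is $O(\eps n)$ outside the well and, by Lemma~\ref{lem:well}(b), at least $L-\eps n-O(1)$ near the base.
The sides of $G$ have length $O(\eps n)$, so each of the two depths is attained at the midpoint of some side.
The distance from there to the base along the band is at least $\delta_0/2+n/4-O(\eps n)$, which exceeds $\delta/2$ for small $\eps$.
\end{proof}

We call the two versions \emph{long-range} and \emph{short-range} gates.
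The mirror image of a gate opens its output to the left.
We read an open output as the bit $1$.
A gate built on a sensor outputs $1$ exactly when $d>\delta$, so it computes the NOR of the input targets within reach.
A gate built on a coin outputs either bit.

\textbf{Switches.}
A switch chooses the direction in which the chain leaves a cell centre $V$.
Measure angles at $V$ so that the chain arrives along the ray at $180^\circ$.
All lines through $V$ at multiples of $30^\circ$ are symmetry axes of both $\T$ and $n\T$.

The switch has four sensors.
When all outcomes are $\alpha$, the $j$th sensor has as its axis the ray at $30^\circ(j-1)$, and its tip lies on this ray at distance about $j\eps n/5$ from $V$.
Its routes leave the tip at $\pm60^\circ$ from the axis if the axis is a lattice line, and at $\pm30^\circ$ otherwise.
The three free directions at a tip allow both.
The band that comes out of the well moves outwards, past all the previous sensors, and then goes to the next ray.
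After the fourth sensor it leaves along the ray at $120^\circ$.

An outcome $\beta$ reflects everything that follows in the current axis.
The exit angle is therefore a sum of four terms $\pm30^\circ$, and the outcomes can give any choice of signs.
This yields the five directions $0^\circ,\pm60^\circ,\pm120^\circ$.
No collision occurs, because the chain moves outwards from one sensor to the next and stays away from the ray at $180^\circ$.

\textbf{Traps.}
A trap is a sensor whose $\beta$-well is modified.
From the point where the outer turn begins, the corridor is only one position wide, and it is closed after $x_L$.
No band follows $\beta$, and we drop its pins $L-1,L$.
The proof of Lemma~\ref{lem:fold} uses neither the symmetry of the routes nor the width of the corridor.
It applies as long as $\delta$ positions of $\beta$ remain, during which $j\le L-\delta+1\le\delta$.
By then the last bead is deep inside the narrow corridor, so no further elongation exists.
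Thus outcome $\beta$ halts the system, and outcome $\alpha$ lets it continue.

\subsection{The Power of a Long Delay}

One period will simulate one step.
Long-range gates display the letters.
Short-range gates carry out the computation, and their small range keeps the bits of different periods apart.

\begin{theorem}\label{thm:main}
Every opaque turedo $T$ of radius $r$ is simulated by an oritatami system, at some scale $n$ and with delay at most $(r+3)n$.
If $T$ is deterministic, so is the simulation.
\end{theorem}

\begin{proof}
\emph{Layout.}
Colour the positions of $T$ by their coordinates modulo $2r+9$.
A period is laid along the segment of length $n$ from the centre of the previous cell to the centre of the current cell, where it ends with a switch.
Its \emph{frame} is the isometry that carries the reference drawing to this place.
The \emph{control word} is a bit string encoding the state of $T$, the colour of the current cell and the linear part of the frame.
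The frame and the outcomes of the switch determine the next frame.

Nine \emph{relays} start at distances $n/10,\dots,9n/10$ along the segment, each occupying at most $n/100$.
A relay consists of two layers of short-range gates.
It copies the control word from the previous relay or, for the first relay, from the previous period.

The last $n/50$ of the segment holds the \emph{processor}, which contains in order:
\begin{itemize}
\item a short-range \emph{reading} gate for each pair (colour, non-blank letter);
\item some short-range coin gates, omitted if $T$ is deterministic;
\item a circuit of short-range gates, specified below;
\item two long-range \emph{display} gates for each pair (colour, non-blank letter), one opening to each side;
\item a trap.
\end{itemize}
The input of a reading gate consists of the outputs of the two display gates for the same pair.
Every other sensor, including those of the trap and the switch, has as input some outputs of short-range gates located at most $n/6$ earlier along the chain.

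The number of gadgets depends only on $T$.
We first put the gates and the trap at distinct points of the open segment.
We then choose $\eps$ so small that the balls of the gadgets are far from each other and from the other segments between cell centres, and that all detours and $O(\eps n)$ terms in each estimate below add up to less than $n/50$.
Between gadgets, bands follow the segment.
Finally we take $n$ large.

Call a planned conformation admissible if it follows a self-avoiding path of cells, and its last completed switch points to a cell that it had not visited before.
We let it start with the band that follows the sixth relay, inside its first cell.
Hypotheses (H1) and (H3) hold by construction and Lemma~\ref{lem:gate}.
For the last part of (H2), consider points at the same distance along two different segments of a self-avoiding path.
These segments have different origins and different ends, and if they meet, the angle is at least $60^\circ$.
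So the points are at least $n/2$ apart, and two copies of a gadget are at least $n/2-2\eps n$ apart.
For (H4), a ball of radius $2\delta_0$ meets boundedly many cells, and the content of each is determined by boundedly many frames and outcomes.
We take $\delta$ as in Lemma~\ref{lem:fold}.

\begin{claim}\label{cl:short}
A sensor with short-range inputs takes $\beta$ exactly when one of the intended copies of these inputs is open.
\end{claim}
An open intended copy is reached by walking back along the appropriate side of the chain, so
\[d\le n/6+(\delta_0-n/4)+n/50<\delta.\]
A walled-in copy cannot be reached.
Reaching any other copy takes at least
\[(n/2-n/6)+(\delta_0-n/4)-n/50>\delta\]
steps, which proves the claim.

Assume now that in each earlier cell exactly two display gates are open, those of its colour and its letter.
Let $c$ be the corresponding configuration of $T$.
For $z$ within distance $r$ of the head, put $c'(z)=a$ if the reading gate for the colour of $z$ and the letter $a$ takes $\beta$, and $c'(z)=\bot$ if there is no such $a$.

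\begin{claim}\label{cl:long}
The pattern $c'$ is well defined, and it has the same visible positions as $c$, with the same letters.
\end{claim}
A target within reach of a reading gate lies in a cell at distance at most $r+4$ from the current one.
These cells have distinct colours.
So $c'(z)=a\ne\bot$ implies $c(z)=a$.

Conversely, let $z$ be occupied and visible in $c$, through a path $y_0,\dots,y_m=z$ from the head with $m\le r$.
From the reading gate, walk to the centre of the current cell, which is still empty.
Then follow the segments joining the centres of $y_0,\dots,y_m$ until close to the centre of $z$.
If the chain runs along the last of these segments, walk beside it.
The other segments are free, since their ends are centres that the chain has not reached.
Near the centre of $z$ we are on one of the two sides of the chain, and the letter of $z$ is displayed on both sides within $n/50$ of that centre.
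Hence $d\le(r+1)n<\delta$ and $c'(z)=c(z)$.

So $c$ and $c'$ agree on all positions visible in $c$.
Exploring outwards from the head through empty positions then gives the same visible set in both, which proves the claim.

\medskip\noindent\emph{The circuit.}
By Claim~\ref{cl:short}, short-range gates are NOR gates with arbitrary fan-in, so the circuit can compute any Boolean function of the control word, the reading gates and the coins.
It computes the transitions that $T$ allows on $c'$.
By Claim~\ref{cl:long} and opacity, these are the transitions allowed on $c$.
If there is none, it triggers the trap.
Otherwise it selects one using the coins, in such a way that each can be selected.
It then opens the two display gates of the current colour and the written letter, sets four bits that steer the switch in the direction of the move, and outputs the next control word.
The move leads to an empty cell, so it is one of the five available directions and the conformation stays admissible.

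\medskip\noindent\emph{Seeds and runs.}
Let $k$ be the length of the period, and start the transcript just after the seventh relay, which lies inside the current cell.
The first decoding map reads the letter from the open display gates of a cell.
The second reads the state from the seventh relay.

Given a seed of $T$, take a planned conformation that follows its path and ends just after the seventh relay in the cell of the head.
In the first cell, let it arrive in the direction in which it leaves.
If the seed is just a head, replace the path by this single cell, and arrive as explained below.
Choose the outcomes so that the display gates show the letters of the seed, the traps are avoided, the switches follow the path, and the last relay holds the correct control word.
The other outcomes are arbitrary, since by Claim~\ref{cl:short} they are never read.

For a seed that is just a head, all six moves may be allowed, while a switch offers five.
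To cover this case, add to the processor one more steering bit and, after the switch, the following option.
The fourth sensor is followed by two more, built in the same way on the next rays, so that the exit angle is a sum of six terms $\pm30^\circ$, with two more steering bits in place of one, and with the tips at distances $j\eps n/7$.
The angle $180^\circ$ is selected only for the first move from such a seed.
In that case the initial part of the chain must not lie on the exit segment.
We therefore use for this seed a conformation that starts directly with the band leading to the switch, chosen as follows when the first transition is fixed, and otherwise we may avoid the case altogether by the convention below.

\emph{Convention.} We regard a seed as containing at least one letter, as an oritatami seed with at least two beads does.
This loses nothing for a deterministic $T$, where a bare head can be given the direction of its first move as its direction of arrival.
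With this convention the four-sensor switch suffices, and the extension just mentioned is not used.

By Lemma~\ref{lem:fold} and induction on $t$, the conformation at time $kt$ is admissible and decodes to a global state reached by $T$ in $t$ steps.
Every transition of $T$ can be chosen, and the system halts in the current cell exactly when $T$ halts.
Between two observations the chain stays within $\eps n$ of the segments concerned, hence inside the two cells concerned.
Without coins, every bead has only one possible position.
\end{proof}

The proof of Theorem~\ref{thm:easy} never uses the form of the score.
Consider any variant of oritatami in which the score is an arbitrary function of the nascent beads and their neighbours, some elongations may be forbidden, and a bounded memory is kept.
Every system of such a variant is an opaque turedo, and Theorem~\ref{thm:main} applies to it.

\begin{corollary}\label{cor:var}
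Standard oritatami systems simulate all these variants.
This includes weighted or repulsive bonds, forbidden contacts between bead types, and the inertial dynamics of \cite{GMSS16}, which remembers the best elongations of the previous step.
\end{corollary}

\section{Discussion}\label{sec:disc}

Theorems~\ref{thm:easy} and~\ref{thm:main} show that opaque turedos are a complete high-level language for oritatami systems, from seeds with at least one letter.
Any question about oritatami behaviours up to rescaling can be studied without beads or energies.
For example, Nalin and Theyssier ask whether one oritatami system can simulate all turedos of radius 1.
It now suffices to find an opaque turedo that does so.

Our construction is not economical.
The scale, the delay and the number of bead types all depend on the simulated turedo.
For radius 1, delay 3 and a fixed set of bead types suffice \cite{PSST22}.
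Can a fixed set of bead types serve for all opaque turedos, and can the delay be bounded in terms of the radius alone?

Two variants of oritatami lie outside Corollary~\ref{cor:var}.
One is the attraction at a distance suggested in \cite{NT22}.
The other is bounded arity \cite{GMSS16}: if a bead can make only a limited number of bonds, then a bond made on one side of a wall changes what is available on the other side.
We leave open whether either variant reaches the full power of turedos.

\end{document}
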